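# One exchange extends a vertex decomposable complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coleman, Dochtermann, Geist and Oh proved that a pure vertex decomposable complex that is not a full skeleton stays vertex decomposable when its revlex smallest missing facet is added, for a suitable order of the ground set. We give a short proof without case distinctions. The new facet comes from an old one by exchanging a single element, and the order is written down afterwards. The same argument completes shellings, and it works inside any matroid.

## 1. The theorem

Let $\Delta$ be a nonvoid pure $d$-dimensional simplicial complex on a finite ground set $V$. Elements of $V$ need not be vertices. A **missing set** is a $(d+1)$-subset of $V$ that is not in $\Delta$, and $\Delta$ is **full** if it has no missing sets.

We write $A+v=A\cup\{v\}$ and $A-v=A\setminus\{v\}$, and $\langle F\rangle$ for the complex of all subsets of $F$. Given a linear order on $V$, a set $A$ is **revlex smaller** than another set $B$ of the same size if the largest element of their symmetric difference lies in $B$.

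The deletion and link of a vertex $v$ are the following complexes on $V-v$:
$$\operatorname{del}(v)=\{\sigma\in\Delta: v\notin\sigma\},\qquad \operatorname{lk}(v)=\{\sigma\in\operatorname{del}(v):\sigma+v\in\Delta\}.$$
The complex $\Delta$ is **vertex decomposable** [PB] if it is a simplex, or if it has a vertex $v$ such that

1. $\operatorname{del}(v)$ and $\operatorname{lk}(v)$ are vertex decomposable, and
2. every facet of $\operatorname{del}(v)$ is a facet of $\Delta$.

A **shelling** is an ordering of the facets in which each facet after the first meets the complex generated by its predecessors in a pure $(d-1)$-dimensional complex. Every pure vertex decomposable complex has a shelling [PB].

**Theorem 1** ([CDGO, Theorem 2.9]). *Suppose $\Delta$ is vertex decomposable and not full. Then $V$ has a linear order such that $\Delta\cup\langle F\rangle$ is vertex decomposable, where $F$ is the revlex smallest missing set.*

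**Corollary 2** ([CDGO, Corollary 2.11]). *If $\Delta$ is vertex decomposable, then every shelling of $\Delta$ extends to a shelling of the $d$-skeleton of the simplex on $V$.*

### Previous work

Simon [S] conjectured that Corollary 2 holds for all pure shellable complexes. Bolognini and Sentinelli [BS] disproved this for every $d\ge3$. Oh [O] showed that it fails even for 1-decomposable complexes. Extending work of Ghosal et al. [G+], he also showed that it becomes true if $d-2$ new vertices are allowed.

Both [G+] and [O] use the theorem of [CDGO] as a black box, and the original is the only proof I know. It is a double induction on $d$ and $|V|$. After three base cases, it treats four situations:

- $\Delta$ is full over its own vertex set;
- an element of $V$ is not a vertex;
- the deletion of a decomposing vertex is not full;
- that deletion is full.

An order is constructed in each situation. A further lemma, which analyses an arbitrary shelling of the enlarged complex, then gives Corollary 2.

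### What is new

The proof below replaces that induction and its cases by two observations.

- **One exchange gives the new facet.** Read the vertex decomposition as a decision tree, and take the leftmost facet $G$ at which a missing set arrives. Any single exchange from $G$ towards that missing set gives a suitable $F$.
- **The revlex clause is then automatic.** Two sets that differ by one exchange are the first two sets in some revlex order. So no order has to be tracked during the proof.

Section 2 restates the definition in terms of trees, and Section 3 proves Theorem 1 using no outside result. Section 4 reads off Corollary 2. Section 5 gives two supplements that I have not seen elsewhere: an extension to matroids, and a negative answer to a question in [CDGO].

Decision trees for complexes are standard; see [KSS]. Preferring the left branch reflects the "deletion before link" principle of [PB], which [CDGO] also uses.

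## 2. The definition as a tree

Consider a finite rooted tree whose leaves are the facets of $\Delta$, each occurring once. Every inner node has a left child, a right child, and a label in $V$. Any set $X\subseteq V$ follows a path from the root to a leaf: at a node labelled $v$, it turns right if $v\in X$ and left otherwise.

Call the tree a **shedding tree** if:

- **(T1)** Every facet arrives at its own leaf.
- **(T2)** If a facet $A$ turns right at a node labelled $v$, then $A-v$ lies in a facet that turns left at that node.

By (T1) every leaf is reached, so no label repeats along a path.

*The complex $\Delta$ is vertex decomposable if and only if it has a shedding tree.*

This is the recursive definition written out. One-leaf trees correspond to simplices. Condition 2 says that every face avoiding $v$ lies in a facet of $\Delta$ avoiding $v$. It suffices to test this on the faces $A-v$ for facets $A\ni v$, so condition 2 is exactly (T2) at a root labelled $v$. When it holds, the facets of $\operatorname{del}(v)$ are those that turn left at the root, and the facets of $\operatorname{lk}(v)$ are those that turn right, with $v$ erased. The remaining requirements then say that the two subtrees are shedding trees of $\operatorname{del}(v)$ and $\operatorname{lk}(v)$. Thus the two notions obey the same recursion.

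## 3. Proof of Theorem 1

Fix a shedding tree of $\Delta$. Let $G$ be the **leftmost leaf at which some missing set $X$ arrives**, and let $P$ be the path to $G$. Choose any $x\in G\setminus X$ and $y\in X\setminus G$, and put
$$F=G-x+y.$$
Both $G$ and $X$ follow $P$, so neither $x$ nor $y$ is a label on $P$. Hence $F$ follows $P$ too. Since $F\neq G$, it is missing by (T1).

Replace the leaf $G$ by a node labelled $y$, with left child $G$ and right child $F$. We claim that this is a shedding tree of $\Delta\cup\langle F\rangle$. Condition (T1) holds by construction. The old facets make no new right turns, so we need only check (T2) for $F$.

At the new node, $F-y\subseteq G$. If $F$ turns right at an old node labelled $v$, then the $(d+1)$-set $G-v+y$ follows $P$ to that node and turns left. It arrives to the left of $G$, so it is a facet by the choice of $G$. It contains $F-v$, as required. Thus $\Delta\cup\langle F\rangle$ is vertex decomposable.

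Finally, order $V$ by listing the elements of $G-x$, then $x$, then $y$, then the rest. The first two $(d+1)$-sets in revlex order are the facet $G$ and the missing set $F$. ∎

## 4. Proof of Corollary 2

It suffices to show that the set $F$ of Section 3 meets $\Delta$ in a pure $(d-1)$-dimensional complex. We can then append $F$ to any shelling of $\Delta$, and repeat until the complex is full.

We work in the original tree. Every face $\sigma\in\Delta$ arrives at the leftmost facet $A$ containing it. Otherwise the paths of $\sigma$ and $A$ would part at a node labelled by some $v\in A\setminus\sigma$, and (T2) would give a facet further left containing $\sigma$.

Let $R\subseteq F$ consist of $y$ and the labels at which $P$ turns right. The set $R$ arrives at $G$, but $y\notin G$, so $R\notin\Delta$. On the other hand, Section 3 showed that $F-r\in\Delta$ for every $r\in R$. Therefore
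$$\Delta\cap\langle F\rangle=\bigcup_{r\in R}\langle F-r\rangle,$$
which is pure of dimension $d-1$. ∎

## 5. Two supplements

### Completion inside a matroid

The family $\mathcal B$ of bases of a matroid satisfies the exchange axiom: if $A,B\in\mathcal B$ and $a\in A\setminus B$, then $A-a+b\in\mathcal B$ for some $b\in B\setminus A$. This is the only property of the full skeleton that our argument needs.

**Theorem 3.** *Let $M$ be a matroid on $V$, and let $\Delta$ be a nonvoid vertex decomposable complex whose facets are bases of $M$. Then the remaining bases can be added one at a time so that every intermediate complex is vertex decomposable. Appending them in this order to any shelling of $\Delta$ gives a shelling of the independence complex of $M$.*

*Proof.* Follow Section 3, now calling a set missing only if it is a basis not in $\Delta$. Use the exchange axiom to choose $y$ so that $F=G-x+y$ is a basis. Only the check of (T2) at an old node changes.

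Suppose $F$ turns right at an old node labelled $v$. Take any facet $H$ that turns left there. Since $v\in F\setminus H$, there is $w\in H\setminus F$ such that $F-v+w$ is a basis. The sets $F$ and $H$ agree on all labels above this node, so neither $v$ nor $w$ is among those labels. Hence $F-v+w$ reaches the node and turns left. By the choice of $G$, it is a facet of $\Delta$.

This proves (T2), and Section 4 applies unchanged. ∎

Here "vertex decomposable" cannot be replaced by "shellable", since that version fails already for uniform matroids [BS].

### One order cannot serve for all steps

In [CDGO, Section 3] the authors ask whether the ground set can be ordered so that *all* missing sets can be added in revlex order. They give a matroid for which one particular order fails. In fact every order can fail.

**Proposition 4.** *Partition a 12-element set $V$ into four blocks of size three. Let the facets of $\Delta$ be the sets with one element from each block. Then $\Delta$ is vertex decomposable, but for every order of $V$, adding the missing sets in revlex order produces a nonshellable complex at some stage.*

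*Proof.* The complex $\Delta$ is the independence complex of a partition matroid, and independence complexes of matroids are vertex decomposable [PB].

Let $p,q$ be the two smallest elements of $V$. Choose two blocks whose union contains $p$ and $q$. Choose $a$ in one of them and $b$ in the other, both different from $p$ and $q$. The set $\{p,q,a,b\}$ is missing, and it is the revlex smallest 4-set containing $\{a,b\}$.

Just after it is added, the link of the face $\{a,b\}$ is the disjoint union of the edge $pq$ and the complete bipartite graph on the other two blocks. This graph is disconnected, hence not shellable. Links in shellable complexes are shellable [Z, Lemma 8.7], so the enlarged complex is not shellable. ∎
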